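\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\newcommand{\on}{\operatorname}
\newcommand{\bql}{\overline{\mathbb Q}_{\ell}}
\newcommand{\cD}{\mathcal D}
\newcommand{\pD}{{}^p\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fii}{\mathfrak i}
\newcommand{\br}{\mathbf r}
\newcommand{\g}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
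\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ind}{ind}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Emp}[Thm]{}
\newtheorem{Int}{}[section]

\begin{document}

\title[Coinvariants of affine Springer sheaves via Levi descent]{Perversity of coinvariants of affine Springer sheaves via Levi descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouthier, Kazhdan and Varshavsky proved that the derived coinvariants of affine Grothendieck--Springer sheaves are perverse. We give a short local proof. Over each root valuation stratum we descend to a Levi subgroup, whose central cocharacters act freely; the rest of the lattice has too small a rank to destroy perversity. Yun's compatibility theorem, constructibility, and the flatness of the Chevalley map on arcs are not needed.
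\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\begin{Int}
{\bf The finite-dimensional case.} Fix a connected reductive group $G$ over an algebraically closed field $k$ and a Borel pair $T\subseteq B$, with Weyl group $W$, roots $R$ and cocharacter lattice $\La$. The Grothendieck--Springer sheaf on $[G/G]$ is perverse and carries an action of $W$. Its coinvariants are perverse simply because $W$ is finite. For loop groups, $W$ gives way to the infinite group $\wt W=\La\rtimes W$, and taking coinvariants is no longer exact.
\end{Int}

\begin{Int}
{\bf The affine case.} (a) As in \cite{BKV2}, we suppose that $G^{\on{der}}$ is simply connected and that $\on{char}k$ is zero or exceeds twice the Coxeter number. These conditions pass to Levi subgroups, and they imply that $|W|$ is invertible in $k$.

\smallskip

(b) Write $LG\supseteq L^+G\supseteq I$ for the loop group, the arc group and the Iwahori subgroup attached to $B$, and put $\Fl:=LG/I$ and $\fc:=T/W$. Let $\fC\subseteq LG$ consist of the elements whose image in $L\fc$ lies in $L^+\fc$ and has non-zero discriminant. (This is $\fC_\bullet$ in \cite{BKV2}; we omit all bullets.) Put
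\[
\wt\fC:=\{(gI,\g)\in\Fl\times\fC\mid g^{-1}\g g\in I\},\qquad
\cX:=[\wt\fC/LG]\simeq[(I\cap\fC)/I],\qquad \cY:=[\fC/LG].
\]
We have an ind-fp-proper projection $p:\cX\to\cY$, and a map $\pr:\cX\to T$ coming from $I\to T$.

\smallskip

(c) A $\bql$-local system $\cL$ on $T$, where $\ell\neq\on{char}k$, defines the {\em affine Grothendieck--Springer sheaf}
\[
\cS_\cL:=p_!\pr^!(\om_T\otimes\cL)\in\cD(\cY).
\]
The group $\La$ acts on it, and so does $\wt W$ when $\cL$ is $W$-equivariant. For a representation $\tau$ of either group, let $\cS_{\cL,\tau}$ be the derived coinvariants of $\tau\otimes\cS_\cL$. The action and the perverse $t$-structure on $\cD(\cY)$ are recalled in Sections~\ref{action} and~\ref{tstr}.
\end{Int}

\begin{Int}
{\bf Main result.} We give a new proof of the main theorem of \cite{BKV2}:

\smallskip

{\em For every local system $\cL$ on $T$ and every $\tau\in\Rep_{\bql}(\La)$, of arbitrary dimension, the sheaf $\cS_{\cL,\tau}$ is perverse. If $\cL$ is $W$-equivariant, the same holds for every $\tau\in\Rep_{\bql}(\wt W)$.}

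\smallskip

\noindent The Lie algebra version is obtained as well (Theorem~\ref{lie}).
\end{Int}

\begin{Int}
{\bf Outline of the proof.} (a) The $t$-structure is glued from strata $\cY_{w,\br}$, each with its own shift $\nu$. The problem is to show that the $!$-restriction of $\cS_{\cL,\tau}$ to a stratum lies in degrees $\geq-\nu$. For $\cS_\cL$ itself there is room to spare: its $!$-restriction lies in degrees $\geq-\nu+\ep$, for an explicit $\ep\geq0$.

\smallskip

(b) Coinvariants under a lattice lower such a bound by at most the rank of the lattice, and do not lower it at all if the action is free.

\smallskip

(c) Let $M$ be the smallest Levi subgroup containing $T$ and having all $\al$ with $\br(\al)>0$ among its roots, and let $m$ be its semisimple rank. Over the stratum, $\cS_\cL$ becomes a sum of affine Grothendieck--Springer sheaves of $M$. The central cocharacters of $M$ act freely on each summand, as they freely permute the connected components of $\Fl_M$. So at most $m$ degrees are lost, and a dimension count inside $T$ gives $m\leq\ep$.
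\end{Int}

\begin{Int}
{\bf Relation to earlier work.} (a) For Lie algebras the result was predicted in \cite[Section~0.5.1]{BKV1}, and a conditional partial result is due to Bouthier \cite{Bo2}.

The proof in \cite{BKV2} first shows that $\cS_\cL$ is $\La$-constructible, in order to reduce to a single affine Springer fiber. It then identifies the action with Lusztig's, applies the group version \cite{BV} of a theorem of Yun \cite{Yun} whose proof is global, and concludes by an argument with quasi-coherent sheaves. We bypass all these steps by keeping the term $a$ in the formula $\nu=d+a$ of Section~\ref{gkm}, which that proof discards. We do not recover its intermediate results, namely constructibility and the sharper fiberwise bound \cite[Proposition~3.2.3]{BKV2}.

\smallskip

(b) From \cite{BKV2} we take only the description of the strata, without which the $t$-structure and the action are not defined (Section~\ref{strata}). Beyond standard facts, our other inputs are the sheaf formalism of \cite{BKV1} and the dimension formula for affine Springer fibers. In particular, the perversity of $\cS_\cL$ is proved here. In that proof, a tangent space version of the Weyl integration formula replaces the flatness theorem \cite[Theorem~2.1.3]{BKV2}, which also rests on global methods.

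\smallskip

(c) Several ingredients are old. The reduction of an affine Springer fiber to a Levi subgroup is a geometric form of Harish-Chandra descent and goes back to Kazhdan and Lusztig \cite{KL}. Codimensions are computed by Jacobians in \cite{GKM} and \cite[Section~2.2]{BKV2}. Proposition~\ref{est} follows the pattern of \cite[Theorem~6.5.3]{BKV1}. Lemma~\ref{center} contains the elementary, central, case of the compatibility studied by Yun, and the device of comparing two actions on the open stratum is also used in \cite[Section~3.1]{BKV2}.
\end{Int}

\begin{Int}
{\bf Plan of the paper.} Section~1 fixes the setting. Section~2 proves the inequality $m\leq\ep$ and the estimates for $\cS_\cL$. Section~3 contains the descent and the proof of the theorem. A reader who grants that $\cS_\cL$ is an intermediate extension may skip Section~2.2 and Proposition~\ref{est}(b).
\end{Int}

\section{Preliminaries}

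\subsection{Sheaves and coinvariants}

\begin{Emp}\label{sheaves}
{\bf Sheaves on stacks} (see \cite[Sections~5--6]{BKV1}). We abbreviate ``finitely presented'' to ``fp'' and ignore Tate twists.

\smallskip

(a) Each stack has a cocomplete stable $\infty$-category $\cD(-)$ of $\bql$-sheaves. It is unchanged by passing to reductions and by fp universal homeomorphisms. Pullback always means $!$-pullback; it preserves colimits. If $f$ is ind-fp-proper, then $f^!$ has a left adjoint $f_!$ commuting with pullbacks \cite[Proposition~5.3.7]{BKV1}. Over an affine scheme, $f_!$ is the filtered colimit of the pushforwards from the fp-proper pieces. On any stack over $T$ we write $\om_\cL$ for the pullback of $\om_T\otimes\cL$.

\smallskip

(b) A placid stack has a perverse $t$-structure $(\pD^{\leq0},\pD^{\geq0})$, with $\pD^{\geq0}$ closed under filtered colimits. On an equidimensional variety it is the usual one shifted by the dimension, so that $\om$ is perverse in the smooth case. Pullback along a smooth covering is $t$-exact and conservative; here smooth morphisms may be pro-smooth.

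\smallskip

(c) Let $S=\lim S_i$ be the limit of a tower of smooth equidimensional varieties with smooth affine surjective transition maps. Let $f:X\to S$ be an fp-morphism whose fibers over $S(k)$ have dimension $\leq\dt$. For large $i$ it comes from a map $f_i:X_i\to S_i$ with the same bound on fibers. By \cite[4.2.4]{BBD}, each of $f_i^!$ and $(f_i)_*$ lowers the usual perverse degrees by at most $\dt$. Passing to filtered colimits, we get:

\smallskip

\quad (i) if $f$ is proper and $X$ maps to $T$, then $f_!\om_\cL\in\pD^{\geq-2\dt}(S)$;

\smallskip

\quad (ii) if $f$ has {\em relative dimension $e$}, meaning that $X_i$ has pure dimension $\dim S_i+e$, then $e\leq\dt$, and $f^!$ sends $\pD^{\geq0}(S)$ to $\pD^{\geq e-\dt}(X)$.
\end{Emp}

\begin{Emp}
{\bf Free actions.} For a sheaf $K$ with an action of $\La$ and for $\tau\in\Rep_{\bql}(\La)$, let $K_\tau:=(\tau\otimes K)_\La$ be the derived coinvariants. This is a colimit, so it commutes with pullbacks.

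We call $K$ {\em free over} a subgroup $\La_0\subseteq\La$ if there is a map of underlying sheaves $K_0\to K$ whose translates give an isomorphism $\bigoplus_{\la\in\La_0}K_0\to K$. By adjunction, $K$ is then $\La_0$-equivariantly isomorphic to $\ind_1^{\La_0}K_0$. Freeness is preserved by pullbacks.
\end{Emp}

\begin{Lem}\label{tor}
Let $S$ be a placid scheme, and let $K\in\pD^{\geq j}(S)$ carry an action of $\La$. If $K$ is free over a subgroup $\La_0$ with $\La/\La_0\simeq\mathbb Z^m$, then $K_\tau\in\pD^{\geq j-m}(S)$ for every $\tau$.
\end{Lem}

\begin{proof}
We have $\tau\otimes\ind_1^{\La_0}K_0\simeq\ind_1^{\La_0}(\tau\otimes K_0)$, so $(\tau\otimes K)_{\La_0}\simeq\tau\otimes K_0$. This is a direct sum of copies of a retract of $K$, hence lies in $\pD^{\geq j}$. To obtain $K_\tau$ we must take coinvariants under $\mathbb Z$ another $m$ times. Each time we form the cone of an endomorphism, which lowers the bound by at most one.
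\end{proof}

\subsection{The stratification and the $t$-structure}

\begin{Emp}\label{gkm}
{\bf GKM pairs.} (a) Put $\cO:=k[[t]]$, $F:=k((t))$, $n:=|W|$ and $\cO':=k[[t^{1/n}]]$. Let $\sigma$ multiply $t^{1/n}$ by a fixed primitive $n$-th root of unity $\theta$. For $w\in W$, the fixed points $T_w:=(\on{Res}_{\cO'/\cO}T)^{w\sigma}$ form a smooth group scheme over $\cO$.

For $\br:R\to\frac1n\mathbb Z_{\geq0}$, let $T_{w,\br}\subseteq L^+T_w$ be the locus where $\val(1-\al)=\br(\al)$ for all $\al\in R$. If it is non-empty, $(w,\br)$ is called a {\em GKM pair}. Then $T_{w,\br}$ is fp-open in a pro-smooth subgroup of finite codimension, so it has a presentation as in Section~\ref{sheaves}(c).

\smallskip

(b) The following numbers depend on the pair $(w,\br)$, which we suppress from the notation:
\[
a:=\on{codim}(T_{w,\br},L^+T_w),\qquad c:=\dim T-\dim T^w,\qquad d:=\sum_{\al\in R}\br(\al),
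\]
\[
\dt:=\frac{d-c}2,\qquad \nu:=d+a,\qquad \ep:=\nu-2\dt=a+c.
\]

(c) The torus $(T_w)_F$ embeds into $G_F$ by $\g\mapsto g_w\g g_w^{-1}$, where $g_w\in G(k((t^{1/n})))$ is such that $g_w^{-1}\sigma(g_w)$ normalizes $T$ and represents $w$. This embedding is unique up to $G(F)$-conjugacy. Through it we view $T_{w,\br}$ inside $\fC$.
\end{Emp}

\begin{Emp}\label{strata}
{\bf The strata.} The statement of the theorem presupposes the following description. It is established for Lie algebras in \cite[Sections~3.3, 4.1, 4.2 and Lemma~7.1.2]{BKV1} and transferred to groups in \cite[Sections~2.2, 2.3 and 3.1.1]{BKV2}.

\smallskip

(a) The image $\fc_{w,\br}$ of $T_{w,\br}$ in $L^+\fc$ is pro-smooth and fp-locally closed, and $T_{w,\br}\to\fc_{w,\br}$ is finite \'etale. The reduced preimages $\eta:\cY_{w,\br}\to\cY$ of the $\fc_{w,\br}$ stratify $\cY$, and $\cY$ is an increasing union of open substacks made of finitely many strata. There are adjoint functors $\eta^*,\eta_*$, with the usual gluing triangles.

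\smallskip

(b) The stack $\cY_{w,\br}$ is placid, and $\psi:T_{w,\br}\to\cY_{w,\br}$ is a smooth covering. More precisely, $\psi$ is a torsor under a group scheme $A$ which has the centralizing group $L^+T_w$ as an open subgroup.\footnote{We apply this only to sheaves and to points with values in pro-smooth schemes, so it may be understood up to seminormalization; compare \cite[Theorem~3.2.4]{BC}.}

\smallskip

(c) The open stratum is $\cY_0:=\cY_{1,0}$, and $T_{1,0}=L^+(T^{\on{rs}})$. Over $L^+(T^{\on{rs}})$, the reduction of $\wt\fC$ is the disjoint union of the constant sections $yI$, $y\in\wt W$. The rule $z\cdot yI:=yz^{-1}I$ makes $p$ a $\wt W$-torsor over $\cY_0$. The map $\pr$ is equivariant, where $\wt W$ acts on $T$ through $W$.
\end{Emp}

\begin{Emp}\label{tstr}
{\bf The perverse $t$-structure.} (a) By definition, $K\in\pD^{\leq0}(\cY)$ if $\eta^*K\in\pD^{\leq-\nu}(\cY_{w,\br})$ for all GKM pairs, and $K\in\pD^{\geq0}(\cY)$ if $\eta^!K\in\pD^{\geq-\nu}(\cY_{w,\br})$ for all GKM pairs. This is a $t$-structure by \cite[Proposition~6.4.2]{BKV1}. The same definition applies to fp-open substacks of $\cY$.

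\smallskip

(b) In \cite{BKV2} the shift is introduced as $b+\dt$, where $b:=\on{codim}(\fc_{w,\br},L^+\fc)$. For completeness we recall the computation, from \cite[Section~8]{GKM} and \cite[Section~2.2]{BKV2}, which shows that $b+\dt=\nu$.

As $T_{w,\br}\to\fc_{w,\br}$ is \'etale, $b-a$ is the valuation of the Jacobian of $T_w\to\fc$ at a point of $T_{w,\br}$. Over $\cO'$ this map factors as $T_w\to T\to\fc$. For the first arrow, an eigenvalue $\theta^{-j}$ of $w$ on $\Lie T$, with $0\leq j<n$, contributes $j/n$. The eigenvalues are stable under inversion, so the total is $c/2$. The Jacobian of the second arrow has square $\prod_{\al\in R}(1-\al)$ up to a unit \cite[Section~4.23]{H}, and contributes $d/2$. Hence $b=a+(c+d)/2=\nu-\dt$.
\end{Emp}

\begin{Emp}\label{dim}
{\bf The dimension formula.} For $\g\in T_{w,\br}(k)$, the affine Springer fiber $\{gI\in\Fl\mid g^{-1}\g g\in I\}$ has dimension $\dt$. For Lie algebras this is due to Kazhdan--Lusztig and Bezrukavnikov \cite{KL,Be}. The group case follows by the topological Jordan decomposition and quasi-logarithms, as in \cite[Appendix~B]{BV}; see also \cite{Bo1}. We use only the upper bound.
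\end{Emp}

\section{Estimates on a stratum}

Throughout this section we fix a GKM pair $(w,\br)$ and write $S:=T_{w,\br}$.

\subsection{The rank inequality}

Put $R_\br:=\{\al\in R\mid\br(\al)>0\}$, and let $m$ be the dimension of its $\mathbb Q$-span. For $\g\in S(k)\subseteq T(\cO')$, the reduction $\bar\g\in T(k)$ satisfies
\begin{equation}\label{red}
w(\bar\g)=\bar\g\qquad\text{and}\qquad R_\br=\{\al\in R\mid\al(\bar\g)=1\}.
\end{equation}

\begin{Lem}\label{rank}
We have $m\leq\ep$. Moreover, $\ep>0$ unless $(w,\br)=(1,0)$.
\end{Lem}

\begin{proof}
The reduction homomorphism $L^+T_w\to T^w$ is surjective, since constant arcs give a section. By \eqref{red} it maps $S$ into $\bigcap_{\al\in R_\br}\ker\al$, a group of dimension $\dim T-m$. Therefore
\[
a\geq\dim T^w-(\dim T-m)=m-c.
\]
If $\ep=0$, then $c=m=0$, that is, $w=1$ and $\br=0$.
\end{proof}

\subsection{A Weyl integration formula}

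\begin{Emp}\label{pieces}
{\bf Notation.} The preimage of $\fc_{w,\br}$ in $I$ comes from a conjugation invariant locally closed subset of a finite-dimensional quotient of $I$. By repeatedly removing the components of the smooth locus, we stratify it by finitely many invariant pro-smooth subschemes $Z\subseteq I$, each of pure codimension $q_Z$. Put
\[
E_Z:=\{(g,\g)\in LG\times S\mid g^{-1}\g g\in Z\}_{\on{red}},\qquad X_Z:=E_Z/I\subseteq\Fl\times S.
\]
By Section~\ref{strata}(b), the maps $E_Z\to Z$ and $X_Z\to[Z/I]$ given by $(g,\g)\mapsto g^{-1}\g g$ are $A$-torsors.
\end{Emp}

\begin{Lem}\label{weyl}
The map $X_Z\to S$ is a locally fp-morphism of schemes of relative dimension $\nu-q_Z$.
\end{Lem}

\begin{proof}
Being an $A$-torsor over $Z$, the ind-scheme $E_Z$ is a pro-smooth algebraic space. Each of its quasi-compact open subsets maps into a finite union of Schubert varieties of $\Fl$. Hence $X_Z$ is locally of the form $X_i\times_{S_i}S$ for a subvariety $X_i\subseteq\Fl\times S_i$. As $E_Z\to X_Z$ is an $I$-torsor, $X_i$ is smooth. So the relative dimension $e$ near the image of a point $(g,\g)\in E_Z(k)$ can be read off from tangent spaces.

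By a lattice in a finite-dimensional $F$-vector space we mean a $k$-subspace lying between two $\cO$-lattices. For two lattices put $[V:V']:=\dim(V/V\cap V')-\dim(V'/V\cap V')$. Every $F$-linear automorphism $\Phi$ satisfies $[\Phi V:V]=-\val\det\Phi$.

Let $\fg:=\Lie G$, and let $\fh\subseteq\fg_F$ be the centralizer of $\g$. Put $\fh^+:=\Lie(L^+T_w)\subseteq\fh$ and $\fii:=\Ad(g)\Lie I$. Right translation identifies the tangent space of $E_Z$ at $(g,\g)$ with a lattice $V\subseteq\fg_F\oplus\fh$. It contains $\fii\oplus0$, and the quotient is the tangent space of $X_Z$. The tangent space of $S$ has codimension $a$ in $\fh^+$, so
\[
[V:\fii\oplus\fh^+]=e-a.
\]

Let $\xi\mapsto\xi_\fh$ be the projection $\fg_F\to\fh$ along the image of $\Ad\g-1$, and define
\[
\Phi:\fg_F\oplus\fh\to\fg_F\oplus\fh,\qquad\Phi(\xi,\zeta):=\bigl(\zeta+(\Ad\g-1)\xi,\ \xi_\fh\bigr).
\]
Then $\det\Phi=\pm\prod_{\al\in R}(\al(\g)-1)$ has valuation $d$. The first component of $\Phi$ is the differential of $(g,\g)\mapsto g^{-1}\g g$, followed by $\Ad g$. Since $E_Z\to Z$ is an $A$-torsor, this component maps $V$ onto a subspace of codimension $q_Z$ in $\fii$, with kernel $\fh^+\oplus0$. As $\Phi(\fh^+\oplus0)=0\oplus\fh^+$, we obtain
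\[
-q_Z=[\Phi V:\fii\oplus\fh^+]=[\Phi V:V]+[V:\fii\oplus\fh^+]=-d+e-a.\qedhere
\]
\end{proof}

\subsection{Perversity of $\cS_\cL$ and the action}

\begin{Prop}\label{est}
For every local system $\cL$ on $T$ we have

\smallskip

{\rm(a)} $\eta^!\cS_\cL\in\pD^{\geq-\nu+\ep}(\cY_{w,\br})$;

\smallskip

{\rm(b)} $\eta^*\cS_\cL\in\pD^{\leq-\nu-\ep}(\cY_{w,\br})$.
\end{Prop}

\begin{proof}
(a) By base change, $\psi^!\eta^!\cS_\cL$ is a filtered colimit of sheaves $f_!\om_\cL$, where $f$ runs over the fp-proper pieces of $\wt\fC\times_\fC S\to S$. By Sections~\ref{dim} and \ref{sheaves}(c)(i), these lie in $\pD^{\geq-2\dt}(S)$, and $-2\dt=-\nu+\ep$.

\smallskip

(b) Take $N\in\pD^{>-\nu-\ep}(\cY_{w,\br})$. We must show that $\Hom(\eta^*\cS_\cL,N)=\Hom(\om_\cL,p^!\eta_*N)$ vanishes. For $Z$ as in Section~\ref{pieces}, let $i_Z:[Z/I]\to\cX$ and $p_Z:[Z/I]\to\cY_{w,\br}$ be the natural maps. The sheaf $p^!\eta_*N$ is a finite extension of the $(i_Z)_*p_Z^!N$, so it is enough to prove that $\Hom(i_Z^*\om_\cL,p_Z^!N)=0$ for each $Z$.

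The inclusion $Z\subseteq I$ comes from an embedding of smooth varieties of codimension $q_Z$. Hence the pullback of $i_Z^*\om_\cL$ to $Z$ is $\om_\cL[2q_Z]$, and $i_Z^*\om_\cL\in\pD^{\leq-2q_Z}$.

To bound $p_Z^!N$, pull it back to the smooth covering $X_Z$ and apply Section~\ref{sheaves}(c)(ii) locally to $X_Z\to S$. Here $e=\nu-q_Z$ by Lemma~\ref{weyl}. We find that $e\leq\dt$, and that $p_Z^!N$ lies in degrees greater than
\[
-\nu-\ep+e-\dt=-2\nu+\dt+e\geq-2\nu+2e=-2q_Z.
\]
So the $\Hom$ vanishes.
\end{proof}

\begin{Cor}\label{rigid}
Each $\cS_\cL$ is perverse. For every fp-open $\cU\subseteq\cY$ and all $\cL,\cL'$, restriction gives a bijection
\[
\Hom(\cS_\cL|_\cU,\cS_{\cL'}|_\cU)\to\Hom(\cS_\cL|_{\cU\cap\cY_0},\cS_{\cL'}|_{\cU\cap\cY_0}).
\]
\end{Cor}

\begin{proof}
Perversity holds because $\ep\geq0$. Starting from $\cU\cap\cY_0$, add the other strata of $\cU$ one at a time. At each step, the fiber of the restriction map on $\on{RHom}$ is $\on{RHom}(\eta^*\cS_\cL,\eta^!\cS_{\cL'})$, computed on $\cU\cap\cY_{w,\br}$. It lies in degrees $\geq2\ep\geq2$, by Proposition~\ref{est} and Lemma~\ref{rank}. So the mapping space never changes, and we pass to the limit.
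\end{proof}

\begin{Emp}\label{action}
{\bf The action.} By Section~\ref{strata}(c), deck transformations give an action of $\La$ on $\cS_\cL|_{\cY_0}$, and an action of $\wt W$ if $\cL$ is $W$-equivariant. By Corollary~\ref{rigid} these extend uniquely to $\cS_\cL$. This is how the actions are defined in \cite{BKV2}. Perverse sheaves form an ordinary category, so neither an action on a perverse sheaf nor the equivariance of a map of perverse sheaves involves higher coherences.
\end{Emp}

\section{Application to coinvariants}

\subsection{Descent to a Levi subgroup}

\begin{Emp}
{\bf Set up.} (a) Let $M\supseteq T$ be a Levi subgroup of a parabolic subgroup of $G$, equipped with the Borel subgroup $B\cap M$. Objects attached to $M$ carry the index $M$. The set
\[
W^M:=\{v\in W\mid vBv^{-1}\cap M=B\cap M\}
\]
represents the cosets $W_M\backslash W$. We lift each $v\in W^M$ to $G(k)$ and put $\cL_v:=(v^{-1})^*\cL$.

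\smallskip

(b) Let $\fC'_M\subseteq\fC_M$ be the fp-open locus where $\det(1-\Ad\g\mid\fg/\Lie M)$ is an invertible power series. Then $\fC'_M\subseteq\fC$, so the fp-open substack $\cY'_M:=[\fC'_M/LM]$ of $\cY_M$ comes with a map $f:\cY'_M\to\cY$.
\end{Emp}

\begin{Prop}\label{descent}
There is a $\La$-equivariant isomorphism
\[
f^!\cS_\cL\simeq\bigoplus_{v\in W^M}\cS_{M,\cL_v}|_{\cY'_M},
\]
where $\la\in\La$ acts on the summand indexed by $v$ through $v(\la)$.
\end{Prop}

\begin{proof}
For $v\in W^M$, the group $I^v:=vIv^{-1}$ meets $LM$ in $I_M$. So $xI_M\mapsto xvI$ is an injection $\Fl_M\to\Fl$. These injections define an $LM$-equivariant map over $\fC'_M$,
\[
\iota:\coprod_{v\in W^M}\wt\fC_M\times_{\fC_M}\fC'_M\longrightarrow\wt\fC\times_\fC\fC'_M.
\]

{\bf Step 1.} We show that $\iota$ is bijective on geometric points. The argument is the same over any algebraically closed field, so we write it for $k$.

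Choose a cocharacter $\mu\in\La$ with centralizer $M$, and let $\fg=\bigoplus\fg_j$ be the corresponding grading. For $j\geq1$, let $U_j$ be the product of the root subgroups with $\langle\al,\mu\rangle\geq j$. Then $P:=MU_1$ is parabolic, and $U_j/U_{j+1}\simeq\fg_j$ equivariantly for $M$. The Iwasawa decomposition $G(F)=\coprod_{v\in W^M}P(F)vI$ shows that $\iota$ is injective.

Now let $(xuvI,\g)$ be a point of the target, with $x\in M(F)$ and $u\in U_1(F)$. By equivariance we may take $x=1$. Then
\[
u^{-1}\g u=\g\cdot(\g^{-1}u^{-1}\g u)\quad\text{lies in}\quad I^v\cap P(F)=I_M\ltimes(I^v\cap U_1(F)).
\]
Thus $\g\in I_M$ and $\g^{-1}u^{-1}\g u\in I^v$. It remains to prove that $u\in I^v$.

Suppose that $u\in U_j(F)$, with image $\bar u\in\fg_j(F)$. The image of $I^v\cap U_j(F)$ in $\fg_j(F)$ is a $\g$-stable $\cO$-lattice, and it contains $(1-\Ad\g^{-1})\bar u$. Since $\g\in\fC'_M\cap I_M$, the operator $1-\Ad\g^{-1}$ is invertible on this lattice, so the lattice contains $\bar u$. After multiplying $u$ on the right by an element of $I^v\cap U_j(F)$, we may therefore assume that $u\in U_{j+1}(F)$. We conclude by induction on $j$.

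\smallskip

{\bf Step 2.} The pullback of $\om_\cL$ to the $v$-th component of the source of $\iota$ is $\om_{\cL_v}$. Adjunction and base change thus give a map $\bigoplus_v\cS_{M,\cL_v}|_{\cY'_M}\to f^!\cS_\cL$. We check that it is an isomorphism after pullback to an affine scheme over $\fC'_M$.

Since $I_Myv\subseteq IyvI$ for $y\in\wt W_M$, a finite union of Schubert varieties in $\Fl$ has as its preimage a finite union of Schubert varieties in $\coprod_v\Fl_M$. So, up to nilpotents, $\iota$ is a filtered colimit of fp-proper maps which are bijective on geometric points. These are universal homeomorphisms, and the claim follows from Section~\ref{sheaves}(a).

\smallskip

{\bf Step 3.} Each $\la\in\La$ now gives two endomorphisms of the perverse sheaf $\bigoplus_v\cS_{M,\cL_v}|_{\cY'_M}$: the one coming from $f^!\cS_\cL$, and $\bigoplus_v v(\la)$. By Corollary~\ref{rigid} for $M$, it suffices to compare them on $\cY'_M\cap\cY_{M,0}$, hence on its smooth covering $L^+(T^{\on{rs}})$. There both are induced by permutations of the constant sections. The map $\iota$ sends $yI_M$ to $yvI$, and $yt^{-v(\la)}vI=yvt^{-\la}I$. So the two endomorphisms agree.
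\end{proof}

\begin{Lem}\label{center}
Let $\La_0\subseteq\La$ be the group of central cocharacters of $M$. For every local system $\cL$ on $T$, the pullback of $\cS_{M,\cL}$ to $\fC_M$ is free over $\La_0$.
\end{Lem}

\begin{proof}
For $\la\in\La_0$, the automorphism $(xI_M,\g)\mapsto(t^{-\la}xI_M,\g)$ of $\wt\fC_M$ commutes with $LM$ and with the maps to $\fC_M$ and $T$. It therefore induces an automorphism of $\cS_{M,\cL}$. Over $\cY_{M,0}$ this is the deck transformation $\la$, so by Corollary~\ref{rigid} it is the action of $\la$ everywhere.

By base change, the pullback of $\cS_{M,\cL}$ to $\fC_M$ is a direct sum indexed by $\pi_0(\Fl_M)=\La/\mathbb ZR_M^\vee$. By the above, $\la$ permutes the summands according to translation by $-\la$. This action of $\La_0$ on the index set is free, because $\La_0\cap\mathbb ZR_M^\vee=0$. Take for $K_0$ the sum over a set of representatives of the orbits.
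\end{proof}

\subsection{Perversity of coinvariants}

\begin{Thm}\label{main}
The sheaf $\cS_{\cL,\tau}\in\cD(\cY)$ is perverse for all local systems $\cL$ on $T$ and all $\tau\in\Rep_{\bql}(\La)$.
\end{Thm}

\begin{proof}
The sheaf $\cS_\cL$ is perverse and $\pD^{\leq0}(\cY)$ is closed under colimits, so $\cS_{\cL,\tau}\in\pD^{\leq0}(\cY)$. For the opposite bound, fix a GKM pair $(w,\br)$, and put $S:=T_{w,\br}$ and $K:=\psi^!\eta^!\cS_\cL$. As $\psi$ is a smooth covering, we need to show that $K_\tau\in\pD^{\geq-\nu}(S)$.

Let $M\supseteq T$ be the Levi subgroup with roots $R\cap\mathbb QR_\br$. Its group $\La_0$ of central cocharacters satisfies $\La/\La_0\simeq\mathbb Z^m$. Since $G^{\on{der}}$ is simply connected, the stabilizer in $W$ of any $s\in T(k)$ is generated by the reflections in the roots with $\al(s)=1$ (Steinberg; see \cite[Section~2.11]{H}). By \eqref{red} it follows that $w\in W_M$, so we may choose the embedding of Section~\ref{gkm}(c) to factor through $M$. Moreover, $\br$ vanishes on the roots outside $M$. Hence $S\to\cY$ factors as
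\[
S\to\fC'_M\to\cY'_M\overset{f}{\to}\cY.
\]

By Proposition~\ref{descent} and Lemma~\ref{center}, there is a $\La$-equivariant decomposition $K=\bigoplus_{v\in W^M}K_v$ in which $K_v$ is free over $v^{-1}(\La_0)$. By Proposition~\ref{est}(a), each $K_v$ lies in $\pD^{\geq-\nu+\ep}(S)$. Lemmas~\ref{tor} and~\ref{rank} now give
\[
K_\tau\in\pD^{\geq-\nu+\ep-m}(S)\subseteq\pD^{\geq-\nu}(S).\qedhere
\]
\end{proof}

\begin{Cor}
If $\cL$ is $W$-equivariant, then $\cS_{\cL,\tau}$ is perverse for all $\tau\in\Rep_{\bql}(\wt W)$.
\end{Cor}

\begin{proof}
This sheaf is obtained from $\cS_{\cL,\tau|_\La}$ by taking coinvariants under the finite group $W$. It is therefore a direct summand of a perverse sheaf.
\end{proof}

We end with the Lie algebra version. Let $\cS_\fg$ be the affine Grothendieck--Springer sheaf on the bounded generically regular semisimple locus of $[L\fg/LG]$, with the $t$-structure and the $\wt W$-action of \cite[Section~7.1]{BKV1}.

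\begin{Thm}\label{lie}
The derived $\tau$-coinvariants of $\cS_\fg$ are perverse for every representation $\tau$ of $\La$ or of $\wt W$.
\end{Thm}

\begin{proof}
In the arguments above, take $\cL$ trivial and replace $T_w$ by $\Lie T_w$ in the definition of the strata. Replace the condition $g^{-1}\g g\in I$ by $\Ad(g^{-1})\g\in\Lie I$, the functions $1-\al$ by $d\al$, and the operators $\Ad\g-1$ and $1-\Ad\g^{-1}$ by $\on{ad}\g$.

Two facts about $T$ were used, and both hold for $\Lie T$ because $|W|$ is invertible in $k$. First, $\bigcap_{\al\in R_\br}\ker d\al$ has codimension $m$. Indeed, $R_\br$ is a root system of rank $m$, and the determinant of its Cartan matrix divides $|W|$. Second, the stabilizer in $W$ of $s\in\Lie T$ is generated by the reflections in the roots with $d\al(s)=0$, since $\on{char}k$ is not a torsion prime for $G$ \cite{St}. The rest of the proof is unchanged.
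\end{proof}

\end{document}
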